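\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\KT}{\mathrm{KT}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\down}{\mathord{\downarrow}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt,topsep=3pt}

\title{The Kelly--Trotter conjecture holds for\\ the topological bound on poset dimension}
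\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove lower bounds on the order dimension of Cartesian products of finite posets.
The 1982 conjecture of Kelly and Trotter that $\dim(P\times Q)\ge\dim P+\dim Q-2$ was recently disproved.
Let $\tau(P)\le\dim P$ be the Borsuk--Ulam bound obtained from the graph of incomparable pairs of $P$.
We show that
\[
\tau(P\times Q)\ge\tau(P)+\tau(Q)-2
\]
for all finite posets $P$ and $Q$.
Hence the conjecture is true whenever $\tau$ equals the dimension for both factors.
This includes all posets of dimension at most three, the standard examples, and all incidence posets of dimension at most four.
In particular, every product of $k$ posets of dimension at least three has dimension at least $k+2$.
The earlier proof for $k=2$ required a classification theorem and a computer search.
We also extend Schnyder's planarity theorem to products of any number of connected $4$-colorable graphs.
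Finally, if $P$ has a least element, $Q$ is bounded, and both have dimension $n$, then the smallest possible value of $\dim(P\times Q)$ is $n+n^{1/2+o(1)}$.
This answers questions of Lin and Bergman.
\end{abstract}

\section{Introduction}\label{sec:intro}

The dimension of a partially ordered set (\emph{poset}) counts the linear orders needed to describe it.
A \emph{realizer} of a poset $P$ is a nonempty family of linear extensions of $P$ whose intersection is the order of $P$.
Following Dushnik and Miller~\cite{DM}, we write $\dim P$ for the smallest size of a realizer.
Equivalently, $\dim P$ is the least $d\ge1$ such that $P$ embeds into a product of $d$ chains; see~\cite{TrotterBook}.

All posets in this paper are finite and nonempty.
The dimension of $P\times Q$ is at least the maximum and at most the sum of $\dim P$ and $\dim Q$.
The central question about products is when the lower bound can be improved.
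Kelly and Trotter~\cite{KT} proposed in 1982 that
\begin{equation*}\tag{KT}\label{eq:KT}
\dim(P\times Q)\ge\dim P+\dim Q-2
\end{equation*}
always holds.
As in~\cite{DW2}, we write $\KT(n,m)$ for this statement restricted to $\dim P=n$ and $\dim Q=m$.

Several results supported the conjecture.
Call a poset \emph{bounded} if it has distinct least and greatest elements.
Baker~\cite{Baker} showed that dimension is additive on bounded posets.
Trotter~\cite{Trotter} proved that $\dim(S_n\times S_n)=2n-2$ for $n\ge3$, where the \emph{standard example} $S_n$ consists of the subsets of $[n]=\{1,\ldots,n\}$ of size $1$ or $n-1$.
The case $\KT(3,3)$ was proved for squares by Reuter~\cite{Reuter}, for further pairs by Felsner, M\"utze, and Wittmann~\cite{FMW}, and in general by Dong and Wang~\cite{DW1}.
That proof goes through the classification of $3$-irreducible posets and includes an exhaustive computer search.
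Dong and Wang~\cite{DW2} then disproved the conjecture.
Using the incidence posets $R_m$ of complete graphs, they showed that $\KT(n,m)$ is false whenever $n\ge3$ and $m\ge8$.
It remained unclear why~\eqref{eq:KT} holds in so many cases, and where the constant $2$ comes from.

In this paper, we show that~\eqref{eq:KT} is true for the topological lower bound on dimension.
The \emph{graph of incomparable pairs} $\Gamma(P)$ has the ordered pairs of incomparable elements as vertices, with $(a,b)$ adjacent to $(a',b')$ when $a\le b'$ and $a'\le b$.
Its chromatic number is at most $\dim P$~\cite{FT}.
The method introduced by Lov\'asz~\cite{Lovasz} bounds this chromatic number from below by
\[
\tau(P)=\ind\Hom(K_2,\Gamma(P))+2,
\]
where $\ind$ is the Yang index, also called the Stiefel--Whitney height.
The definitions are recalled in Section~\ref{sec:towers}.
There we also define \emph{acyclic} posets, which include all posets with a least or a greatest element.
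Our main result is the following.

\begingroup
\renewcommand{\thetheorem}{\ref*{thm:main}}
\begin{theorem}
For all posets $P_1,\ldots,P_k$,
\[
\dim(P_1\times\cdots\times P_k)\ge\tau(P_1\times\cdots\times P_k)\ge\sum_{i=1}^k\tau(P_i)-2(k-1).
\]
If every $P_i$ is acyclic, then $2(k-1)$ can be replaced by $k-1$.
\end{theorem}
\endgroup

Call $P$ \emph{tight} if $\tau(P)=\dim P$.
By Theorem~\ref{thm:main}, any two tight posets satisfy~\eqref{eq:KT}.
Standard examples and posets of dimension at most three are tight.
Thus the theorem contains both Trotter's lower bound and $\KT(3,3)$, and it extends them to mixed products with any number of factors.
The resulting proof of $\KT(3,3)$ uses only linear algebra over $\FF_2$ and the classical characterization of two-dimensional posets.
The counterexamples in~\cite{DW2} are not tight, since $\tau(R_m)=4$ for every $m\ge5$.

The bound also yields exact values.
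The \emph{incidence poset} $I(G)$ of a graph $G$ consists of its vertices and edges, ordered by inclusion.
Schnyder~\cite{Schnyder} proved that $\dim I(G)\le3$ if and only if $G$ is planar.
Our second result extends this to products.
For a connected graph $G$ with at least one edge, let $w(G)=1$ if $G$ is a path or a cycle, and let $w(G)=2$ otherwise.

\begingroup
\renewcommand{\thetheorem}{\ref*{thm:graphs}}
\begin{theorem}
Let $G_1,\ldots,G_k$ be connected $4$-colorable graphs, each with at least one edge.
Then
\[
\dim\bigl(I(G_1)\times\cdots\times I(G_k)\bigr)=\sum_{i=1}^kw(G_i)+
\begin{cases}
2,&\text{if every $G_i$ is a cycle or is nonplanar},\\
1,&\text{otherwise}.
\end{cases}
\]
Consequently, this dimension is at most $d+1$ if and only if the topological product $G_1\times\cdots\times G_k$ embeds into $\RR^d$.
\end{theorem}
\endgroup

Finally, we consider the sharper inequality $\dim(P\times Q)\ge\dim P+\dim Q-1$.
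Lin~\cite[p.~80]{Lin} asked whether it holds when $P$ has a least element and $Q$ is bounded.
Bergman~\cite[Question~3.3]{Bergman} asked the same when $Q$ is only assumed to have a least element, or only a greatest element.
By Theorem~\ref{thm:main}, all three answers are positive for tight posets.
We show that they are negative in general, although in Lin's setting a nontrivial lower bound holds for all posets.

\begingroup
\renewcommand{\thetheorem}{\ref*{thm:least}}
\begin{theorem}
For $n\ge2$, let $\mu(n)$ be the minimum of $\dim(P\times Q)$ over all $n$-dimensional posets $P$ and $Q$ such that $P$ has a least element and $Q$ is bounded.
Then
\[
n+\sqrt n-1\le\mu(n)\le n+O(\sqrt n\log n).
\]
\end{theorem}
\endgroup

The results closest to Theorem~\ref{thm:main} that we know of concern embeddings of polyhedra.
Ummel~\cite{Ummel} and Skopenkov~\cite{Skopenkov} solved Menger's problem on products of nonplanar graphs.
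The mod~$2$ van Kampen obstruction of a join is treated in~\cite{BKK}, and further joins and products are studied in~\cite{Melikhov2}.
Testing a coloring conjecture on its topological relaxation is the theme of Simonyi and Zsb\'an~\cite{SZ}, who did so for Hedetniemi's conjecture.

\section{Towers and the topological bound}\label{sec:towers}

All vector spaces and tensor products are over $\FF_2$.
To avoid confusion with chains in posets, we call the elements of a chain complex \emph{vectors}.
A \emph{simplex} of a poset $P$ is a nonempty totally ordered subset $\sigma$, and its degree is $|\sigma|-1$.
The simplices form the \emph{order complex} $\Delta(P)$.
Let $C(P)$ be its chain complex, so that $\partial\sigma$ is the sum of the simplices obtained from $\sigma$ by deleting one element.

Let $E(P)=C(P)\otimes C(P)$.
We call its basis vectors $\sigma\otimes\sigma'$ \emph{cells}, and we let $T$ be the involution $\sigma\otimes\sigma'\mapsto\sigma'\otimes\sigma$.
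Then $T$ commutes with $\partial$, and $(1+T)^2=0$.
Let $D(P)$ be the span of the cells $\sigma\otimes\sigma'$ such that every element of $\sigma$ is incomparable with every element of $\sigma'$.
This condition is equivalent to
\begin{equation}\label{eq:cell}
\min\sigma\nleq\max\sigma'\quad\text{and}\quad\min\sigma'\nleq\max\sigma.
\end{equation}
The space $D(P)$ is a $T$-invariant subcomplex of $E(P)$.

\begin{definition}\label{def:tower}
A \emph{$p$-tower} in a chain complex with an involution $T$ is a sequence of vectors $c_0,\ldots,c_p$ such that $c_i$ has degree $i$ and
\[
\partial c_i=(1+T)c_{i-1}\qquad(1\le i\le p).
\]
Infinite towers are defined in the same way.
A tower is \emph{odd} if $c_0$ is the sum of an odd number of cells.
Let $h(P)$ be the largest $p$ such that $D(P)$ contains an odd $p$-tower, with $h(P)=-1$ if $P$ is a chain.
\end{definition}

If $P$ is a subposet of $Q$, then $D(P)\subseteq D(Q)$, and hence $h(P)\le h(Q)$.
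The next lemma is a discrete form of the Borsuk--Ulam theorem.

\begin{lemma}\label{lem:bound}
For every poset $P$, we have $h(P)\le\dim P-2$.
\end{lemma}

\begin{proof}
We may assume that $P$ is not a chain.
Let $L_1,\ldots,L_d$ be a realizer of $P$.
Say that $L_j$ \emph{separates} a cell $\sigma\otimes\sigma'$ \emph{positively} if it places all of $\sigma$ above all of $\sigma'$, and \emph{negatively} if it places all of $\sigma$ below all of $\sigma'$.
By~\eqref{eq:cell}, every cell of $D(P)$ is separated positively by one order and negatively by another.
The \emph{level} of a cell is the least $j$ such that $L_j$ separates it.
Let $D_j$ be the span of the cells of $D(P)$ of level at most $j$.
Then $D_0=0$ and $D_{d-1}=D(P)$.
An order that separates a cell separates all its faces with the same sign.
Thus each $D_j$ is a $T$-invariant subcomplex.

Let $j,p\ge1$, and let $c_0,\ldots,c_p$ be an odd tower in $D_j$.
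We construct an odd $(p-1)$-tower in $D_{j-1}$.
Let $\pi:D_j\to D_j$ be the linear map that fixes each cell of level $j$ separated positively by $L_j$ and sends all other cells to zero.
Checking on cells, we obtain
\[
\partial\pi\equiv\pi\partial
\quad\text{and}\quad
\pi T+T\pi\equiv T
\pmod{D_{j-1}}.
\]
For $0\le i\le p-1$, define
\[
c_i'=Tc_i+\partial\pi c_{i+1}+(1+T)\pi c_i.
\]
Modulo $D_{j-1}$, we have
\[
c_i'\equiv Tc_i+\pi(1+T)c_i+(1+T)\pi c_i=Tc_i+(\pi T+T\pi)c_i\equiv0,
\]
so $c_i'\in D_{j-1}$.
For $i\ge1$,
\[
\partial c_i'=(1+T)c_{i-1}+(1+T)\partial\pi c_i=(1+T)c_{i-1}'.
\]
Both $\partial\pi c_1$ and $(1+T)\pi c_0$ are sums of an even number of cells, so the new tower is odd.

If $D(P)$ contained an odd $(d-1)$-tower, then $d-1$ applications of this construction would give an odd $0$-tower in $D_0=0$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:three}
If $\dim P\ge2$, then $h(P)\ge0$.
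If $\dim P\ge3$, then $h(P)\ge1$.
\end{lemma}

\begin{proof}
The cells of $D(P)$ of degree zero are the ordered incomparable pairs, and each of them is an odd $0$-tower.
This proves the first assertion.

Regard the cells of degree one as the edges of a graph on these pairs.
Two pairs are joined when they agree in one entry and their other entries are distinct and comparable.
The components of this graph are, by definition, the implication classes of the incomparability graph of $P$.
A graph has a transitive orientation if no implication class contains both an arc and its reverse; see~\cite{GH} and~\cite[Chapter~5]{Golumbic}.
If the incomparability graph has a transitive orientation, then $\dim P\le2$~\cite{DM}.
Hence, if $\dim P\ge3$, some pair $c_0=(x,y)$ is joined to $(y,x)$ by a path.
The sum $c_1$ of the edges of this path satisfies $\partial c_1=(1+T)c_0$.
\end{proof}

To compare $h$ with $\tau$, we enlarge $P$.
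Write $\down b=\{a\in P:a\le b\}$.
Let $\widehat P$ be the family of all nonempty sets of the form $\bigcap_{b\in B}\down b$ with $\varnothing\ne B\subseteq P$, ordered by inclusion.
This is the Dedekind--MacNeille completion of $P$ without any newly added least or greatest element.
The map $b\mapsto\down b$ embeds $P$ into $\widehat P$.
By the definition of $\widehat P$, for $A,A'\in\widehat P$ we have
\begin{equation}\label{eq:witness}
A\nsubseteq A'
\quad\Longrightarrow\quad
\text{there are $a\in A$ and $b\in P$ with $A'\subseteq\down b$ and $a\nleq b$}.
\end{equation}
The following facts are well known.

\begin{lemma}\label{lem:completion}
For all posets $P$ and $Q$, we have $\dim\widehat P=\dim P$ and $\widehat{P\times Q}\cong\widehat P\times\widehat Q$.
\end{lemma}

\begin{proof}
Let $f:P\to\RR^d$ be an order embedding, and let $F_i(A)=\max_{a\in A}f_i(a)$ for $A\in\widehat P$.
Each $F_i$ is order preserving.
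If $A\nsubseteq A'$, take $a,b$ as in~\eqref{eq:witness}.
For some $i$, we have $F_i(A)\ge f_i(a)>f_i(b)\ge F_i(A')$.
Thus $F$ is an order embedding.

Since $\down(p,q)=\down p\times\down q$, the members of $\widehat{P\times Q}$ are exactly the sets $A\times B$ with $A\in\widehat P$ and $B\in\widehat Q$.
These sets are nonempty, so they are compared coordinatewise.
\end{proof}

We call $P$ \emph{acyclic} if $\Delta(\widehat P)$ has the $\FF_2$-homology of a point.
If $P$ has a least or a greatest element, then so does $\widehat P$.
In that case $\Delta(\widehat P)$ is a cone, and $P$ is acyclic.
The order complex of a product triangulates the product of the order complexes.
Hence products of acyclic posets are acyclic, by Lemma~\ref{lem:completion} and the K\"unneth formula.

Let $X$ be a finite regular cell complex with an involution that permutes the cells freely.
The \emph{Yang index}~\cite{Yang} $\ind X$ is the largest $p$ such that the cellular chain complex of $X$ contains an odd $p$-tower, with $\ind\varnothing=-1$.
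Equivalently, it is the largest $p$ with $w_1^p\ne0$, where $w_1$ is the first Stiefel--Whitney class of the associated double cover.
The antipodal sphere of dimension $p$ has index $p$.
If there is a continuous equivariant map $X\to Y$, then $\ind X\le\ind Y$.

For a graph $\Gamma$, consider the pairs $(S,S')$ of nonempty vertex sets such that every vertex of $S$ is adjacent to every vertex of $S'$, ordered by inclusion in both entries.
We write $\Hom(K_2,\Gamma)$ for their order complex, with the involution $(S,S')\mapsto(S',S)$.
The complex $\Hom(K_2,K_n)$ is an antipodal sphere of dimension $n-2$; see~\cite{BK}.

\begin{proposition}\label{prop:hom}
For every poset $P$, we have $\tau(P)=h(\widehat P)+2$.
In particular,
\[
h(P)+2\le\tau(P)\le\dim P.
\]
\end{proposition}

\begin{proof}
Let $X\subseteq\Delta(\widehat P)\times\Delta(\widehat P)$ be the union of the cells $\sigma\times\sigma'$ satisfying~\eqref{eq:cell}, and let $Y=\Hom(K_2,\Gamma(P))$.
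The cellular chain complex of $X$ is $D(\widehat P)$, so $\ind X=h(\widehat P)$.
It suffices to construct equivariant maps between $X$ and $Y$ in both directions.

For a cell $\sigma\times\sigma'$ of $X$, let
\[
S(\sigma,\sigma')=\{(a,b)\in P\times P:a\in\min\sigma,\ \max\sigma'\subseteq\down b,\ a\nleq b\}.
\]
This set is nonempty by~\eqref{eq:cell} and~\eqref{eq:witness}.
Let $(a,b)\in S(\sigma,\sigma')$ and $(a',b')\in S(\sigma',\sigma)$.
Then $a\in\min\sigma\subseteq\max\sigma\subseteq\down b'$, and likewise $a'\le b$.
If $b\le a$, then $a'\le b'$, a contradiction.
Thus $(a,b)$, and symmetrically $(a',b')$, is a vertex of $\Gamma(P)$, and the two vertices are adjacent.
The assignment $\sigma\times\sigma'\mapsto(S(\sigma,\sigma'),S(\sigma',\sigma))$ reverses inclusion.
It therefore defines an equivariant simplicial map from the barycentric subdivision of $X$ to $Y$.

Conversely, let $(S,S')$ be a vertex of $Y$.
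The first entries of the pairs in $S$ have a common upper bound, namely the second entry of any pair in $S'$.
Let $A(S)$ be the smallest member of $\widehat P$ containing them.
The maps $(S,S')\mapsto A(S)$ and $(S,S')\mapsto A(S')$ are order preserving.
Together they define an equivariant map $Y\to\Delta(\widehat P)\times\Delta(\widehat P)$.
Consider a simplex $(S_0,S_0')<\cdots<(S_r,S_r')$ of $Y$, and take $(a,b)\in S_0$.
Then $a\in A(S_0)$ and $A(S_r')\subseteq\down b$, so $A(S_0)\nsubseteq A(S_r')$.
Symmetrically, $A(S_0')\nsubseteq A(S_r)$.
By~\eqref{eq:cell}, the image of this simplex lies in $X$.

The last assertion follows from Lemmas~\ref{lem:bound} and~\ref{lem:completion}.
\end{proof}

\begin{proposition}\label{prop:tight}
The following posets are tight:
\begin{enumerate}
\item every poset of dimension at most three;
\item every poset of dimension $n\ge3$ that contains $S_n$;
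\item every incidence poset of dimension at most four.
\end{enumerate}
Moreover, $\tau(I(G))=4$ for every nonplanar graph $G$.
\end{proposition}

\begin{proof}
Part~(i) follows from Lemma~\ref{lem:three} and Proposition~\ref{prop:hom}.
For~(ii), the pairs $(\{i\},[n]\setminus\{i\})$ form a clique of size $n$ in $\Gamma(P)$.
Hence $\tau(P)\ge\ind\Hom(K_2,K_n)+2=n$.

Let $G$ be nonplanar.
The \emph{deleted product} of $G$ is the union of all products of two disjoint closed cells of $G$.
It has index $2$, because the mod~$2$ van Kampen obstruction of $K_5$ and of $K_{3,3}$ is nonzero; see~\cite[Section~3]{Melikhov1}.
The complex $\Delta(I(G))$ is the barycentric subdivision of $G$, and two of its simplices lying in disjoint closed cells of $G$ satisfy~\eqref{eq:cell}.
Thus $h(I(G))\ge2$.
On the other hand, $\widehat{I(G)}\cong I(G)$, and $D(I(G))$ has no cells of degree greater than two, so $w_1^3=0$.
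Hence $\tau(I(G))=4$.
By Schnyder's theorem, every graph with $\dim I(G)=4$ is nonplanar.
Together with~(i), this proves~(iii).
\end{proof}

\section{The Kelly--Trotter inequality for the topological bound}\label{sec:product}

In this section, we combine a $p$-tower in $D(P)$ and a $q$-tower in $D(Q)$ into a $(p+q)$-tower in $D(P\times Q)$.
To do so, we continue both towers in the larger complexes $E(P)$ and $E(Q)$.
Such a continuation need not exist.
The key point is that it exists after the last term is changed by a cycle.
The splitting used in the proof is familiar from the construction of Steenrod squares~\cite{SE}.

\begin{lemma}\label{lem:extension}
Let $c_0,\ldots,c_p$ be a tower in $E(P)$.
\begin{enumerate}
\item If $p\ge1$, then there is an infinite tower $a_0,a_1,\ldots$ in $E(P)$ such that $a_i=c_i$ for $i<p$ and $\partial(a_p+c_p)=0$.
\item If $\Delta(P)$ has the $\FF_2$-homology of a point, then there is an infinite tower $a_0,a_1,\ldots$ in $E(P)$ such that $a_i=c_i$ for $i\le p$.
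\end{enumerate}
\end{lemma}

\begin{proof}
If $v$ is the last term of a tower, then $(1+T)v$ is a cycle, since $(1+T)^2=0$.
The tower can be continued by one term exactly when this cycle is a boundary.

(i) Over a field, the complex $C(P)$ is a direct sum of subcomplexes $H$ and $B$ such that $\partial=0$ on $H$ and $B$ has zero homology.
Then
\[
E(P)=(H\otimes H)\oplus K,
\qquad\text{where}\qquad
K=(H\otimes B)\oplus(B\otimes H)\oplus(B\otimes B).
\]
Both $H\otimes H$ and $K$ are $T$-invariant subcomplexes.
We have $\partial=0$ on $H\otimes H$, and $K$ has zero homology by the K\"unneth formula.

Write $c_i=u_i+v_i$ with $u_i\in H\otimes H$ and $v_i\in K$.
Then $u_0,\ldots,u_p$ and $v_0,\ldots,v_p$ are towers.
Every cycle in $K$ is a boundary, so the second one extends to an infinite tower $v_0,v_1,\ldots$ in $K$.
Let $a_i=c_i$ for $i<p$, and let $a_i=v_i$ for $i\ge p$.
Then $a_p+c_p=u_p$ is a cycle.
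Hence $\partial a_p=\partial c_p=(1+T)a_{p-1}$, and $a_0,a_1,\ldots$ is a tower.

(ii) By the K\"unneth formula, $E(P)$ also has the homology of a point.
Thus every cycle of positive degree is a boundary, and so is every sum of an even number of cells of degree zero.
The tower can therefore be continued indefinitely.
\end{proof}

We equip $E(P)\otimes E(Q)$ with the involution $T\otimes T$, and we consider its invariant subcomplex
\[
W=D(P)\otimes E(Q)+E(P)\otimes D(Q).
\]

\begin{lemma}\label{lem:shuffle}
If $W$ contains an odd $r$-tower, then $h(P\times Q)\ge r$.
\end{lemma}

\begin{proof}
For simplices $\sigma$ of $P$ and $\rho$ of $Q$, let $\nabla(\sigma\otimes\rho)$ be the sum of the maximal chains of the grid $\sigma\times\rho$.
These chains form the staircase triangulation of a product of two simplices, so $\nabla:C(P)\otimes C(Q)\to C(P\times Q)$ preserves degrees and commutes with $\partial$.
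Define $\Phi:E(P)\otimes E(Q)\to E(P\times Q)$ by
\[
\Phi\bigl((\sigma\otimes\sigma')\otimes(\rho\otimes\rho')\bigr)=\nabla(\sigma\otimes\rho)\otimes\nabla(\sigma'\otimes\rho').
\]
The map $\Phi$ commutes with $\partial$ and with the involutions, and it is a bijection on the cells of degree zero.
Hence it sends odd towers to odd towers.

If $\sigma\otimes\sigma'\in D(P)$ or $\rho\otimes\rho'\in D(Q)$, then every element of $\sigma\times\rho$ is incomparable with every element of $\sigma'\times\rho'$.
Thus $\Phi(W)\subseteq D(P\times Q)$.
\end{proof}

\begin{proposition}\label{prop:product}
For all posets $P$ and $Q$,
\[
h(P\times Q)\ge h(P)+h(Q).
\]
If $\Delta(P)$ and $\Delta(Q)$ have the $\FF_2$-homology of a point, then $h(P\times Q)\ge h(P)+h(Q)+1$.
\end{proposition}

\begin{proof}
Let $a_0,a_1,\ldots$ and $b_0,b_1,\ldots$ be odd infinite towers in $E(P)$ and $E(Q)$.
Following the standard diagonal formula for the group of order two, define
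\begin{equation}\label{eq:diagonal}
e_n=\sum_{i+j=n}a_i\otimes T^ib_j.
\end{equation}
For $n\ge1$, we have
\begin{align*}
\partial e_n
&=\sum_{i+j=n-1}\bigl((1+T)a_i\otimes T^{i+1}b_j+a_i\otimes(T^i+T^{i+1})b_j\bigr)\\
&=\sum_{i+j=n-1}\bigl(Ta_i\otimes T^{i+1}b_j+a_i\otimes T^ib_j\bigr)
=(1+T\otimes T)e_{n-1}.
\end{align*}
Since $e_0=a_0\otimes b_0$, the sequence $e_0,e_1,\ldots$ is an odd tower in $E(P)\otimes E(Q)$.

Let $p=h(P)$ and $q=h(Q)$.
Both factors embed into the product, so $h(P\times Q)\ge\max\{p,q\}$.
For the first assertion, we may therefore assume that $p,q\ge1$.
Let $c_0,\ldots,c_p$ and $c_0',\ldots,c_q'$ be odd towers in $D(P)$ and $D(Q)$.
Choose $(a_i)$ and $(b_j)$ for these towers by Lemma~\ref{lem:extension}(i).
They are odd, and $z=a_p+c_p$ and $z'=b_q+c_q'$ are cycles.

A summand of~\eqref{eq:diagonal} lies in $W$ whenever $i<p$ or $j<q$.
For $n\le p+q$, the only other summand is $a_p\otimes T^pb_q$, which occurs in $e_{p+q}$.
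Replace $e_{p+q}$ by $e_{p+q}+z\otimes T^pz'$.
This does not change its boundary.
Moreover,
\[
a_p\otimes T^pb_q+z\otimes T^pz'=c_p\otimes T^pb_q+z\otimes T^pc_q'\in W.
\]
Thus $W$ contains an odd $(p+q)$-tower, and Lemma~\ref{lem:shuffle} gives the first assertion.

For the second assertion, we may assume that $p,q\ge0$.
Choose $(a_i)$ and $(b_j)$ by Lemma~\ref{lem:extension}(ii).
Now a summand of~\eqref{eq:diagonal} lies in $W$ whenever $i\le p$ or $j\le q$.
Hence $e_0,\ldots,e_{p+q+1}$ is an odd tower in $W$, and Lemma~\ref{lem:shuffle} applies again.
\end{proof}

\begin{theorem}\label{thm:main}
For all posets $P_1,\ldots,P_k$,
\[
\dim(P_1\times\cdots\times P_k)\ge\tau(P_1\times\cdots\times P_k)\ge\sum_{i=1}^k\tau(P_i)-2(k-1).
\]
If every $P_i$ is acyclic, then $2(k-1)$ can be replaced by $k-1$.
\end{theorem}

\begin{proof}
The first inequality is part of Proposition~\ref{prop:hom}.
By Lemma~\ref{lem:completion} and Propositions~\ref{prop:hom} and~\ref{prop:product},
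\[
\tau(P\times Q)=h(\widehat P\times\widehat Q)+2\ge h(\widehat P)+h(\widehat Q)+2=\tau(P)+\tau(Q)-2.
\]
If $P$ and $Q$ are acyclic, then the bound increases by one, and $P\times Q$ is acyclic.
The theorem follows by induction on $k$.
\end{proof}

To compare these lower bounds with the true values, we use two known upper bounds.
A \emph{crown} is the incidence poset of a cycle.
For every poset $P$ with $\dim P\ge2$, every crown $Z$, and every $n\ge3$,
\begin{equation}\label{eq:upper}
\dim(P\times Z)\le\dim P+1
\quad\text{and}\quad
\dim(P\times S_n)\le\dim P+n-2.
\end{equation}
The first bound is proved in~\cite{FMW}.
The second holds because the product of $S_n$ with any two chains has dimension $n$; see~\cite[Corollary~2.2]{Bergman}.

\begin{corollary}\label{cor:tight}
Any two tight posets satisfy~\eqref{eq:KT}.
If $P$ is tight, $\dim P\ge2$, and $n\ge3$, then
\[
\dim(P\times S_n)=\dim P+n-2.
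\]
In particular, the term $2(k-1)$ in Theorem~\ref{thm:main} cannot be decreased.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main}, Proposition~\ref{prop:tight}(ii), and~\eqref{eq:upper}.
For the last assertion, take all $k$ factors to be standard examples and apply~\eqref{eq:upper} repeatedly.
\end{proof}

\begin{corollary}\label{cor:three}
Let $P_1,\ldots,P_k$ be posets of dimension at least three.
Then
\[
\dim(P_1\times\cdots\times P_k)\ge k+2,
\]
with equality if every $P_i$ is a crown.
If every $P_i$ has a least or a greatest element, then the dimension is at least $2k+1$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:three} and Proposition~\ref{prop:hom}, we have $\tau(P_i)\ge3$ for every $i$.
Apply Theorem~\ref{thm:main} and~\eqref{eq:upper}.
\end{proof}

\begin{remark}
The bound $k+2$, and hence $\KT(3,3)$, already follows from Lemmas~\ref{lem:bound} and~\ref{lem:three} and the first part of Proposition~\ref{prop:product}.
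This argument needs neither $\widehat P$ nor the properties of the Yang index.
\end{remark}

We do not decide the cases $\KT(n,m)$ with $3\le n\le m\le7$ and $(n,m)\ne(3,3)$ that were left open in~\cite{DW2}.
By Corollary~\ref{cor:tight}, any counterexample must have a factor that is not tight.

\section{Products of incidence posets}\label{sec:graphs}

In this section, we prove Theorem~\ref{thm:graphs}.
Incidence posets of $4$-colorable graphs have dimension at most four~\cite{AFT}.
We need the following stronger statement.
Its proof is an instance of Reuter's covering method~\cite{Reuter}; compare~\cite[Section~2]{DW2}.

\begin{lemma}\label{lem:four}
If $G$ is a $4$-colorable graph and $\dim P\ge2$, then $\dim(P\times I(G))\le\dim P+2$.
In particular, $\dim I(G)\le4$.
\end{lemma}

\begin{proof}
Number the vertices of $G$, and partition them into independent sets $V_1,\ldots,V_4$, some of which may be empty.
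Define linear orders $L_1,\ldots,L_4$ on the vertices by listing the classes from bottom to top as
\[
V_1V_2V_3V_4,\qquad V_4V_3V_2V_1,\qquad V_2V_1V_4V_3,\qquad V_3V_4V_1V_2.
\]
The last class in each list is ordered increasingly, and the other classes are ordered decreasingly.
Let $\gamma_i(x)=1$ if the class of $x$ is last in $L_i$, and let $\gamma_i(x)=2$ otherwise.
Each class is last in exactly one list, and it follows each other class in exactly two lists.
Hence, for every vertex $x$, every class not containing $x$, and every $j\in\{1,2\}$, some $L_i$ with $\gamma_i(x)=j$ places $x$ above that class.

Let $m=\dim P$, and let $g:P\to\RR^m$ be an order embedding.
For $X\in I(G)$, let $t_i(X)$ be the highest vertex of $X$ in $L_i$.
Assign to $(p,X)$ the $m-2$ numbers $g_3(p),\ldots,g_m(p)$ and the four pairs
\[
F_i(p,X)=\bigl(t_i(X),\,g_{\gamma_i(t_i(X))}(p)\bigr)\qquad(i\in[4]).
\]
The values of $F_i$ are compared lexicographically, using $L_i$ in the first entry.
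All $m+2$ coordinates are order preserving.
Let $(p,X)\nleq(q,Y)$.
We find a coordinate in which $(p,X)$ is larger.

Suppose first that there is a vertex $x\in X\setminus Y$.
If $Y$ does not meet the class of $x$, take the order with $\gamma_i(x)=1$.
Otherwise, $Y$ has one vertex $y$ in this class and at most one vertex outside it.
Take an order placing $x$ above the latter vertex, if there is one, with $\gamma_i(x)=1$ if $y<x$ and $\gamma_i(x)=2$ if $y>x$.
In all cases $x$ is above every vertex of $Y$, so $F_i(p,X)>F_i(q,Y)$.

Now suppose that $X\subseteq Y$.
Then $g_j(p)>g_j(q)$ for some $j$, and we may assume that $j\in\{1,2\}$.
Take $x\in X$, and choose $i$ with $t_i(Y)=x$ and $\gamma_i(x)=j$.
Then $t_i(X)=x$, and again $F_i(p,X)>F_i(q,Y)$.
\end{proof}

\begin{theorem}\label{thm:graphs}
Let $G_1,\ldots,G_k$ be connected $4$-colorable graphs, each with at least one edge.
Then
\[
\dim\bigl(I(G_1)\times\cdots\times I(G_k)\bigr)=\sum_{i=1}^kw(G_i)+
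\begin{cases}
2,&\text{if every $G_i$ is a cycle or is nonplanar},\\
1,&\text{otherwise}.
\end{cases}
\]
Consequently, this dimension is at most $d+1$ if and only if the topological product $G_1\times\cdots\times G_k$ embeds into $\RR^d$.
\end{theorem}

\begin{proof}
The incidence poset of a path has dimension two and is a subposet of a crown.
By~\eqref{eq:upper} and Lemma~\ref{lem:four}, multiplying a poset of dimension at least two by $I(G_i)$ increases its dimension by at most $w(G_i)$.
By Lemma~\ref{lem:four} and Schnyder's theorem, we have $2\le\dim I(G_i)\le w(G_i)+2$, and $\dim I(G_i)\le w(G_i)+1$ if $G_i$ is planar and not a cycle.
Starting with a factor of the last kind when there is one, we obtain the upper bound.

Crowns have dimension three.
Thus, if every $G_i$ is a cycle or is nonplanar, then $\tau(I(G_i))=w(G_i)+2$ for every $i$ by Proposition~\ref{prop:tight}.
The lower bound in this case follows from Theorem~\ref{thm:main}.

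In the other case, choose a subposet $P_i$ of $I(G_i)$ isomorphic to $I(K_2)$ if $w(G_i)=1$, and to $I(K_{1,3})$ if $w(G_i)=2$.
Then $\widehat{P_i}\cong P_i$, and $\Delta(P_i)$ is a tree, so $P_i$ is acyclic.
The poset $I(K_{1,3})$ has dimension three.
Indeed, in a realizer of size two, each leaf would be above the center in exactly one order.
Two leaves would share this order, and the lower one would be below the edge of the other in both orders.
Hence $\tau(P_i)=w(G_i)+1$ by Proposition~\ref{prop:tight}(i).
The second part of Theorem~\ref{thm:main} gives the lower bound.

Skopenkov~\cite[Theorem~1]{Skopenkov} proved that the least $d$ for which $G_1\times\cdots\times G_k$ embeds into $\RR^d$ is $\sum_iw(G_i)+1$ in the first case and $\sum_iw(G_i)$ in the second.
This proves the last assertion.
\end{proof}

The hypothesis of $4$-colorability cannot be omitted, even for $k=1$, since the dimension of $R_m=I(K_m)$ is unbounded.

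\section{Posets with a least element}\label{sec:least}

In this section, we prove Theorem~\ref{thm:least}.
The lower bound does not use topology.
As in Baker's proof~\cite{Baker} (see~\cite[Theorem~3.1]{Bergman}), we use the position of the element $(0,1)$ in each linear extension.

\begin{proposition}\label{prop:least-lower}
Let $P$ and $Q$ have dimension at least two.
Suppose that $P$ has a least element and that $Q$ is bounded, and let $N=\dim(P\times Q)$.
Then
\[
(N-\dim P+1)(N-\dim Q+2)>N.
\]
\end{proposition}

\begin{proof}
Write $0$ and $1$ for least and greatest elements, and let $f:P\times Q\to\RR^N$ be an order embedding.
For $a\in P$ and $i\in[N]$, define
\[
g_i(a)=\max\{0,\,f_i(a,0)-f_i(0,1)\}.
\]
Each $g_i$ is order preserving.
If $a\nleq b$, then $(a,0)\nleq(b,1)$, so for some $i$ we have
\[
f_i(a,0)>f_i(b,1)\ge\max\{f_i(b,0),f_i(0,1)\}.
\]
Hence $g_i(a)>g_i(b)$, and $g$ is an order embedding of $P$.

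Fix $b\in P$.
If $x\nleq y$ in $Q$, then $f_i(0,x)>f_i(b,y)$ for some $i$.
For this $i$, we have both $f_i(0,x)>f_i(0,y)$ and $f_i(0,1)>f_i(b,0)$.
Thus the maps $x\mapsto f_i(0,x)$ with $g_i(b)=0$ already form an order embedding of $Q$.
It follows that $g(b)$ has at most $c=N-\dim Q$ nonzero coordinates.

Let $r=\lfloor N/(c+2)\rfloor$, and choose $r$ disjoint sets of $c+2$ coordinates.
In each set, delete one coordinate $g_i$, and replace every other coordinate $g_j$ of that set by the lexicographically ordered pair $(g_j,g_i)$.
The new coordinates are order preserving, and strict inequalities in undeleted coordinates persist.
Suppose that $g_i(a)>g_i(b)$ for a deleted coordinate $i$.
One of the other $c+1$ coordinates $j$ of its set satisfies $g_j(b)=0\le g_j(a)$.
Then $(g_j(a),g_i(a))>(g_j(b),g_i(b))$.
Hence $\dim P\le N-r$, and so $N-\dim P+1\ge r+1>N/(c+2)$.
\end{proof}

For the upper bound, we need a bounded poset in which every failure of the order relation is witnessed many times.
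We use Spencer's lexicographic orders~\cite{Spencer} in the matrix form of~\cite[Section~3]{DW2}, with columns that are far apart.

\begin{lemma}\label{lem:redundant}
Let $t\ge1$, and let $N\ge2t$ be even.
There are a bounded poset $Q$ with
\[
\dim Q\ge N-(2t+2)\log_2N
\]
and order preserving maps $f_1,\ldots,f_N:Q\to\RR$ such that, whenever $X\nleq Y$, we have $f_i(X)>f_i(Y)$ for at least $t$ indices $i$.
\end{lemma}

\begin{proof}
Choose a maximal family $A_1,\ldots,A_\ell$ of $(N/2)$-element subsets of $[N]$ such that
\[
t\le|A_p\cap A_q|\le N/2-t\qquad(p\ne q).
\]
Each chosen set excludes at most $2\sum_{i<t}\binom{N/2}{i}^2\le N^{2t}$ sets, including itself.
Since $\binom N{N/2}\ge2^N/N^2$, we have $\ell\ge2^N/N^{2t+2}$.
For $p\ne q$, each of $A_p$ and its complement meets each of $A_q$ and its complement in at least $t$ elements.

Let $V=\{0,1\}^\ell$ and $m=2^\ell$.
For $i\in[N]$, let $L_i$ be the lexicographic order on $V$ that uses $0<1$ at coordinate $p$ if $i\in A_p$, and $1<0$ otherwise.
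If $x$ and $y$ first differ at coordinate $p$, then $\{i:y<_{L_i}x\}$ is $A_p$ or its complement, according as $x_p=1$ or $x_p=0$.
Hence, for all $y,z\ne x$, at least $t$ of the orders place $x$ above both $y$ and $z$.

Let $Q$ consist of the subsets of $V$ of size at most two, ordered by inclusion, together with a new greatest element $1$.
Let $f_i(\varnothing)=0$ and $f_i(1)=m+1$.
For every other $X\in Q$, let $f_i(X)\in[m]$ be the largest position in $L_i$ of an element of $X$.
These maps have the required property.
Finally, $Q$ contains $R_m$, and $\dim R_m\ge\log_2\log_2m$; see~\cite{Spencer} and~\cite[Section~2]{DW2}.
Thus $\dim Q\ge\log_2\ell\ge N-(2t+2)\log_2N$.
\end{proof}

\begin{theorem}\label{thm:least}
For $n\ge2$, let $\mu(n)$ be the minimum of $\dim(P\times Q)$ over all $n$-dimensional posets $P$ and $Q$ such that $P$ has a least element and $Q$ is bounded.
Then
\[
n+\sqrt n-1\le\mu(n)\le n+O(\sqrt n\log n).
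\]
\end{theorem}

\begin{proof}
Write $\mu(n)=n+e$.
By Proposition~\ref{prop:least-lower}, we have $(e+1)(e+2)>n+e$, and hence $(e+1)^2\ge n$.
This proves the lower bound.

For the upper bound, let $j=\lceil\sqrt n\,\rceil$ and $t=2j$.
Let $N$ be the least even integer with $N\ge n+(2t+2)\log_2(2n)$.
We may assume that $n$ is large, so that $N\le2n$.
Lemma~\ref{lem:redundant} gives a bounded poset $Q$ with $\dim Q\ge n$ and maps $f_1,\ldots,f_N$.
Let $P$ consist of all subsets of $[N]$ of size less than $t$, ordered by inclusion.
Its least element is $\varnothing$.

We show that $\dim P\ge n$ by Dushnik's argument~\cite{Dushnik}.
Suppose that $P$ has a realizer of size $d<n$, and restrict its orders to the singletons, which we identify with $[N]$.
Since $N-d\ge j$, there is a set $Z$ of $j$ elements none of which is highest in any order.
Some $z\in Z$ is the highest element of $Z$ in at most $d/j<j$ orders.
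Let $B$ consist of $Z\setminus\{z\}$ and the highest elements of these orders.
Then $|B|<t$ and $z\notin B$, but every order places some element of $B$ above $z$.
Hence $\{z\}$ is below $B$ throughout the realizer, a contradiction.

For $i\in[N]$ and $(A,X)\in P\times Q$, define
\[
F_i(A,X)=
\begin{cases}
+\infty,&i\in A,\\
f_i(X),&i\notin A.
\end{cases}
\]
Each $F_i$ is order preserving.
If $A\nsubseteq B$, then $F_i(A,X)>F_i(B,Y)$ for $i\in A\setminus B$.
If $X\nleq Y$, then some index $i$ with $f_i(X)>f_i(Y)$ lies outside $B$, since $|B|<t$.
Again $F_i(A,X)>F_i(B,Y)$.
Thus $\dim(P\times Q)\le N=n+O(\sqrt n\log n)$.

Deleting one element lowers the dimension of a poset by at most one~\cite{TrotterBook}.
We can therefore pass to subposets of $P$ and $Q$ of dimension exactly $n$ while keeping the least element of $P$ and both bounds of $Q$.
This does not increase the dimension of the product.
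\end{proof}

For large $n$, we have $\mu(n)<2n-1$.
Thus the three questions of Lin and Bergman stated in Section~\ref{sec:intro} have negative answers.
Our bounds on $\mu(n)-n$ differ by a logarithmic factor.

\medskip
\noindent\textbf{Problem.}
Is $\mu(n)=n+\Theta(\sqrt n)$?

\begin{thebibliography}{99}
\small
\raggedright
\setlength{\itemsep}{3pt}

\bibitem{AFT}
G. Agnarsson, S. Felsner and W. T. Trotter,
The maximum number of edges in a graph of bounded dimension, with applications to ring theory,
\emph{Discrete Math.} \textbf{201} (1999), 5--19.

\bibitem{BK}
E. Babson and D. N. Kozlov,
Complexes of graph homomorphisms,
\emph{Israel J. Math.} \textbf{152} (2006), 285--312.

\bibitem{Baker}
K. A. Baker,
Dimension, join-independence, and breadth in partially ordered sets,
honors thesis, Harvard University, 1961.

\bibitem{Bergman}
G. M. Bergman,
Some frustrating questions on dimensions of products of posets,
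\emph{Discrete Math.} \textbf{349} (2026), no.~6, 115002.

\bibitem{BKK}
M. Bestvina, M. Kapovich and B. Kleiner,
Van Kampen's embedding obstruction for discrete groups,
\emph{Invent. Math.} \textbf{150} (2002), 219--235.

\bibitem{DW1}
Z. Dong and K. Wang,
The Kelly--Trotter product conjecture for posets of dimension three,
preprint, 2026, arXiv:2608.14434.

\bibitem{DW2}
Z. Dong and K. Wang,
The Kelly--Trotter conjecture and dimension of poset products,
preprint, 2026, arXiv:2609.31441.

\bibitem{Dushnik}
B. Dushnik,
Concerning a certain set of arrangements,
\emph{Proc. Amer. Math. Soc.} \textbf{1} (1950), 788--796.

\bibitem{DM}
B. Dushnik and E. W. Miller,
Partially ordered sets,
\emph{Amer. J. Math.} \textbf{63} (1941), 600--610.

\bibitem{FMW}
S. Felsner, T. M\"utze and M. Wittmann,
Order dimension, grids, and products,
\emph{Order} \textbf{42} (2025), 811--827.

\bibitem{FT}
S. Felsner and W. T. Trotter,
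Dimension, graph and hypergraph coloring,
\emph{Order} \textbf{17} (2000), 167--177.

\bibitem{GH}
P. C. Gilmore and A. J. Hoffman,
A characterization of comparability graphs and of interval graphs,
\emph{Canad. J. Math.} \textbf{16} (1964), 539--548.

\bibitem{Golumbic}
M. C. Golumbic,
\emph{Algorithmic Graph Theory and Perfect Graphs},
Academic Press, New York, 1980.

\bibitem{KT}
D. Kelly and W. T. Trotter,
Dimension theory for ordered sets,
in \emph{Ordered Sets}, I. Rival (ed.),
D. Reidel, Dordrecht, 1982, 171--211.

\bibitem{Lin}
C. Lin,
The dimension of the Cartesian product of posets,
\emph{Discrete Math.} \textbf{88} (1991), 79--92.

\bibitem{Lovasz}
L. Lov\'asz,
Kneser's conjecture, chromatic number, and homotopy,
\emph{J. Combin. Theory Ser. A} \textbf{25} (1978), 319--324.

\bibitem{Melikhov1}
S. A. Melikhov,
The van Kampen obstruction and its relatives,
\emph{Proc. Steklov Inst. Math.} \textbf{266} (2009), 142--176.

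\bibitem{Melikhov2}
S. A. Melikhov,
Embeddability of joins and products of polyhedra,
2022, arXiv:2210.04015.

\bibitem{Reuter}
K. Reuter,
On the dimension of the Cartesian product of relations and orders,
\emph{Order} \textbf{6} (1989), 277--293.

\bibitem{Schnyder}
W. Schnyder,
Planar graphs and poset dimension,
\emph{Order} \textbf{5} (1989), 323--343.

\bibitem{SZ}
G. Simonyi and A. Zsb\'an,
On topological relaxations of chromatic conjectures,
\emph{European J. Combin.} \textbf{31} (2010), 2110--2119.

\bibitem{Skopenkov}
M. Skopenkov,
Embedding products of graphs into Euclidean spaces,
\emph{Fund. Math.} \textbf{179} (2003), 191--197;
revised version, arXiv:0808.1199.

\bibitem{Spencer}
J. Spencer,
Minimal scrambling sets of simple orders,
\emph{Acta Math. Acad. Sci. Hungar.} \textbf{22} (1971), 349--353.

\bibitem{SE}
N. E. Steenrod and D. B. A. Epstein,
\emph{Cohomology Operations},
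Princeton University Press, Princeton, 1962.

\bibitem{Trotter}
W. T. Trotter,
The dimension of the Cartesian product of partial orders,
\emph{Discrete Math.} \textbf{53} (1985), 255--263.

\bibitem{TrotterBook}
W. T. Trotter,
\emph{Combinatorics and Partially Ordered Sets: Dimension Theory},
Johns Hopkins University Press, Baltimore, 1992.

\bibitem{Ummel}
B. R. Ummel,
The product of nonplanar complexes does not imbed in $4$-space,
\emph{Trans. Amer. Math. Soc.} \textbf{242} (1978), 319--328.

\bibitem{Yang}
C.-T. Yang,
On theorems of Borsuk--Ulam, Kakutani--Yamabe--Yujob\^o and Dyson, I,
\emph{Ann. of Math.} (2) \textbf{60} (1954), 262--282.

\end{thebibliography}
\end{document}
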